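# Sharp-interface limit for viscoelastic phase separation with degenerate mobility: a relative energy approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp-interface limit for a degenerate Cahn–Hilliard model of viscoelastic phase separation with double-obstacle potential and without stress diffusion. In every dimension $d\ge2$, all dissipative weak solutions with well-prepared data converge, at rate $\varepsilon^{1/2}$, to a non-local curvature flow $V=\sigma g(-\Delta_\Gamma)\kappa$ for as long as this flow is smooth. For constant coupling, the limit is the intermediate surface diffusion flow of Cahn and Taylor, and no further hypothesis is needed. For coupling functions with non-vanishing derivative, it is the third-order flow predicted by Hopf, King, Münch and Wagner. For non-constant coupling we require an $\varepsilon$-independent bound on a Weissenberg-type number, which holds for every smooth flow if the stress relaxes fast enough. We also construct dissipative solutions for general coupling and prove local existence and uniqueness for the limit flows.

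*Keywords:* Cahn–Hilliard equation, viscoelastic phase separation, degenerate mobility, sharp-interface limit, fractional surface diffusion, relative energy

*MSC 2020:* 35B25, 35K65, 53E40, 35A01, 76A10

## 1 Introduction

When a polymer solution demixes, the polymer responds much more slowly than the solvent. The stresses generated in this way alter the coarsening process, a phenomenon known as viscoelastic phase separation (VPS) [Tan00, ZZE06]. A basic question about its late stage is which geometric law moves the interfaces.

In a bounded domain $\Omega\subset\mathbb R^d$, $d\ge2$, we consider the system

$$
\begin{aligned}
\partial_tu&=-\operatorname{div}j,\\
\theta\varepsilon\,\partial_tq&=-\frac{q}{\varepsilon\tau(u)}+A(u)\operatorname{div}\frac{j}{n(u)},\\
\varepsilon j&=-m(u)\Big[\nabla\mu-\frac1{n(u)}\nabla\big(A(u)q\big)\Big],\qquad \mu:=-\varepsilon\Delta u-\frac u\varepsilon,
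\end{aligned}\tag{1.1}
$$

with no-flux and Neumann boundary conditions. Here $u\in[-1,1]$ is the phase field, $q$ the rescaled bulk stress and $\varepsilon$ the interface width. The mobility $m$ vanishes at $\pm1$. The functions $A$, $\tau$ and $n$ are the bulk modulus, the relaxation time and the coupling function. The system dissipates the energy

$$
\mathcal E_\varepsilon(u,q)=\int_\Omega\Big(\frac\varepsilon2|\nabla u|^2+\frac{1-u^2}{2\varepsilon}+\frac{\theta\varepsilon}2q^2\Big)dx .
$$

The parameter $\theta\in[0,1]$ lets us treat several models at once.

- For $\theta=1$, (1.1) is the model of Hopf, King, Münch and Wagner [HKMW24], whose stress variable is $\varepsilon q$. If also $n\equiv1$, it is a rescaled form of the system of Gau, Hopf and Liero [GHL26].
- For $0<\theta<1$, it is the same model with coefficients $A/\sqrt\theta$ and $\theta\tau$.
- For $\theta=0$ and $n\equiv1$, it is the viscous degenerate Cahn–Hilliard equation $\varepsilon\partial_tu=\operatorname{div}\big(m\nabla(\mu+\varepsilon A^2\tau\,\partial_tu)\big)$.

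Building on [CEN96], the formal asymptotics of [HKMW24] predict two laws relating the normal velocity $V$ to the mean curvature $\kappa$. For constant $n$ the prediction is the *intermediate surface diffusion flow*

$$
V=-\sigma\Delta_\Gamma(\delta-\omega\Delta_\Gamma)^{-1}\kappa. \tag{1.2}
$$

This flow was introduced by Cahn and Taylor, and the viscous degenerate Cahn–Hilliard equation was proposed as its phase-field counterpart [CT94, EG97]. If $n'$ does not vanish, the prediction is a new third-order law,

$$
V=\mathrm{const}\cdot\sqrt{-\Delta_\Gamma}\,\kappa+\text{lower-order terms}. \tag{1.3}
$$

Local well-posedness is known for (1.2) [EG97, ES99], and was left open for (1.3) in [HKMW24]. We know of no earlier rigorous derivation of either law from a phase-field model.

This paper gives such a derivation. To every positive coupling function, monotone or not, we associate a symbol $g$. We show that the flow $V=\sigma g(-\Delta_\Gamma)\kappa$ has a unique local smooth solution, and that

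$$
\sup_{t\le T}\|u_\varepsilon(t)-\chi(t)\|_{L^1(\Omega)}\le C\sqrt\varepsilon
$$

for every dissipative solution with well-prepared data. Here $\chi=\pm1$ marks the two phases, and $[0,T]$ is any interval on which the flow is smooth. The stress and the flux inside the interfacial layer are identified as well.

The result is unconditional if $n$ is constant, and for arbitrary $n$ if $\theta=0$ or $\theta\to0$. In the remaining case we need the $\varepsilon$-independent bound (2.7), which we have not been able to remove.

Our starting point is the solution concept of [GHL26]. There, for $n\equiv1$ and concave $m$, weak solutions satisfying the energy-dissipation inequality are constructed, and singular limits are named as an intended application. Related existence results cover constant mobility [GH25] and models with stress diffusion [BL22]. These weak solutions have little regularity, and the layer is bounded by free boundaries. We therefore do not use matched expansions and spectral estimates as in [ABC94]. Instead we use the relative energy of Fischer, Laux and Simon [FLS20], which is based on gradient-flow calibrations [FHLS20]. Calibrations for volume-preserving sharp-interface flows were developed in [Lau22] and, for surface diffusion, in [KL22]. In our problem the limit law depends on the distribution of stress across the layer, so the calibration must also depend on the value of the phase field.

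**Outline.** Section 2 contains the assumptions and the main results. Section 3 treats the cell problem behind the symbol $g$ and some weighted inequalities. In Section 4 we construct dissipative solutions and estimate their gradients. Section 5 proves the convergence theorem. Short-time existence for the limit flows is shown in the appendix.

## 2 Main Results

### 2.1 Data qualification

**Assumption 2.1.** The domain $\Omega$ is bounded, convex and smooth, with outer normal $\nu_\Omega$. We have $m(s)=(1-s^2)\tilde m(s)$, and $\tilde m,A,\tau,n\in C^\infty([-1,1])$ are positive. Moreover, $\varepsilon\in(0,1]$ and $\theta\in[0,1]$.

This assumption is in force throughout. We set

$$
\varphi(s):=\sqrt{1-s^2},\quad \sigma:=\int_{-1}^1\varphi\,ds,\quad \mathsf m:=\frac m\varphi,\quad a:=\frac An,\quad b:=-\frac{An'}{n^2},\quad K(s):=\int_0^sa .
$$

In integrals over $\Omega$, functions of $s$ are evaluated at $s=u$ unless stated otherwise, and $0/0:=0$. Constants $C_0$ depend only on $d$ and the coefficient functions. Constants $C$ may also depend on $\Omega$ and on the limit flow. Except in Subsection 4.1, they never depend on $\varepsilon$, $\theta$ or the weak solution.

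### 2.2 Dissipative solutions

As in [HKMW24, GHL26], we use the variable $z:=K(u)+\theta\varepsilon q$. For pairs $U=(j,q)$ and $U'=(j',q')$ we write

$$
\langle U,U'\rangle:=\int_\Omega\Big(\frac{\varepsilon\,j\cdot j'}{m(u)}+\frac{qq'}{\varepsilon\tau(u)}\Big)dx,\qquad \|U\|^2:=\langle U,U\rangle .
$$

The notation $\|U\|_S$ means that the integral is restricted to $S\subset\Omega$. Let $H^2_\nu:=\{u\in H^2(\Omega):\nabla u\cdot\nu_\Omega=0\}$.

**Definition 2.2.** Let $u^0\in H^1(\Omega)$ with $|u^0|\le1$, and let $q^0\in L^2(\Omega)$. A *dissipative solution* on $[0,T]$ is a triple $(u,q,j)$ with $|u|\le1$ and

$$
u\in C_w([0,T];H^1)\cap L^2(0,T;H^2_\nu),\quad q,j\in L^2(0,T;L^2),\quad z\in C_w([0,T];L^2)\cap W^{1,1}(0,T;L^1),
$$

such that $u(0)=u^0$, $z(0)=K(u^0)+\theta\varepsilon q^0$, and the following hold.

(i) *Evolution equations.* For a.e. $t$ and all $\phi\in H^1(\Omega)$,
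$$
\langle\partial_tu,\phi\rangle_{(H^1)^*,H^1}=\int_\Omega j\cdot\nabla\phi,\qquad \partial_tz=-\frac q{\varepsilon\tau}+b\,\nabla u\cdot j. \tag{2.1}
$$

(ii) *Constitutive equation.* For a.e. $t$ and all $\Xi\in C^1(\overline\Omega;\mathbb R^d)$ with $\Xi\cdot\nu_\Omega=0$,
$$
\varepsilon\int_\Omega j\cdot\Xi=\int_\Omega(\mu-aq)\operatorname{div}\big(m(u)\Xi\big)-\int_\Omega m\,b\,q\,\nabla u\cdot\Xi. \tag{2.2}
$$

(iii) *Energy-dissipation inequality.* With $U=(j,q)$, for all $t\in[0,T]$,
$$
\mathcal E_\varepsilon(u(t),q(t))+\int_0^t\|U\|^2\le\mathcal E_\varepsilon(u^0,q^0). \tag{2.3}
$$

By (2.3), $j=0$ a.e. on $\{|u|=1\}$. After rescaling, the solutions of [GHL26] for the present potential and coefficients belong to this class.

### 2.3 The interface law

We consider hypersurfaces $\Gamma(t)=\partial\Omega^+(t)$ with $\Omega^+(t)\Subset\Omega$, not necessarily connected. Put $\chi=1$ in $\Omega^+$ and $\chi=-1$ elsewhere. The unit normal $\nu$ points into $\Omega^+$, the velocity $V$ is measured along $\nu$, and $\kappa=-\operatorname{div}_\Gamma\nu$. We call a function *smooth* if it is of class $C^1$ in time with values in $C^\infty$ in space. A *smooth flow* is a family $\Gamma(t)$, $t\in[0,T]$, parametrised by embeddings that are smooth in this sense.

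Define $g(0):=0$ and, for $\lambda>0$,

$$
\frac1{g(\lambda)}:=\min_{\zeta(\pm1)=0}\int_{-1}^1\Big(\frac{(1-\zeta')^2}{\lambda\,\mathsf m}+\tau\varphi\,(a+b\zeta)^2\Big)ds, \tag{2.4}
$$

where $\zeta$ ranges over absolutely continuous functions. The limit law is

$$
V=\sigma\,g(-\Delta_\Gamma)\,\kappa. \tag{2.5}
$$

It arises from a *cell problem* for $V$ and for functions $\bar w,\bar q,\zeta$ of $(x,s)\in\Gamma(t)\times[-1,1]$:

$$
\begin{gathered}
\partial_s\zeta=V+\mathsf m\,\Delta_\Gamma\bar w,\qquad \zeta|_{s=\pm1}=0,\qquad \bar q=\tau\varphi\,(aV+b\zeta),\\
\partial_s\bar w=-b\,\bar q,\qquad \int_{-1}^1(\bar w+a\bar q)\,ds=\sigma\kappa .
\end{gathered}\tag{2.6}
$$

Here $\bar w$ and $\bar q$ are the expected values of $\mu-aq$ and $q$ on the level set $\{u=s\}$, and $\zeta$ is the flux across it. If $n'$ does not vanish, eliminating $\bar q$ and $\zeta$ gives a constrained elliptic equation for $\bar w$. This is the form in which the law is derived in [HKMW24]. With the solution of (2.6) constructed in Lemma 3.1, we set

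$$
\Lambda:=\sup_{t\in[0,T]}\ \sup_{\Gamma(t)\times(-1,1)}|\varphi\,\partial_s\bar q|<\infty .
$$

### 2.4 Main results and strategy

**Theorem 2.3 (Dissipative solutions).** For all data as in Definition 2.2 and every $T>0$ there exists a dissipative solution on $[0,T]$.

**Theorem 2.4 (The limit flow).**

(i) If $n$ is constant, then $g(\lambda)=\lambda/(\delta+\omega\lambda)$ with $\delta=4/\int_{-1}^1\mathsf m$ and $\omega=\int_{-1}^1a^2\tau\varphi$. Thus (2.5) is (1.2).

(ii) If $n'\ne0$ on $[-1,1]$, then
$$
\lim_{\lambda\to\infty}\frac{\sqrt\lambda}{g(\lambda)}=\sum_{s=\pm1}\frac{A(s)}{|n'(s)|}\sqrt{\frac{\tau(s)}{\tilde m(s)}} .
$$
Thus (2.5) has the form (1.3).

(iii) For every $n$ and every smooth $\Omega^+(0)\Subset\Omega$, equation (2.5) has a unique smooth solution on some interval $[0,T]$, $T>0$.

Assertion (ii) is contained in [HKMW24] for coefficients satisfying $A^2\tau=\tilde m\,n^4/n'^2$.

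To state the main theorem, let $|\Gamma|$ denote surface area and put

$$
\operatorname{err}(t):=\|u(t)-\chi(t)\|_{L^1(\Omega)}+\big|\mathcal E_\varepsilon(u(t),q(t))-\sigma|\Gamma(t)|\big| .
$$

**Theorem 2.5 (Sharp-interface limit).** There is $c_*>0$, depending only on $d$ and the coefficient functions, with the following property. Let $\Gamma$ be a smooth solution of (2.5) on $[0,T]$, and suppose that

$$
\sqrt\theta\,\|n'\|_\infty\,\Lambda\le c_* . \tag{2.7}
$$

Then every dissipative solution with $\operatorname{err}(0)\le1$ satisfies

$$
\sup_{t\in[0,T]}\operatorname{err}(t)^2+\int_0^T\|U-\bar U\|^2dt\le C\big(\operatorname{err}(0)+\varepsilon\big), \tag{2.8}
$$

where $C$ is independent of $\varepsilon$, $\theta$ and the solution. Here

$$
\bar U:=(\bar\jmath,\bar q):=\Big(-\frac{m(u)}\varepsilon(\nabla_x\bar w)(x,t,u),\ \bar q(x,t,u)\Big),
$$

with $\bar w,\bar q$ extended to $\Omega$ as in Subsection 5.1.

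**Remark 2.6.**

(i) Let $\rho$ be the signed distance to $\Gamma(0)$. Take $q^0=0$, and $u^0=\sin(\rho/\varepsilon)$ on $\{|\rho|<\pi\varepsilon/2\}$, $u^0=\chi(0)$ elsewhere. Then $\operatorname{err}(0)=O(\varepsilon)$, and (2.8) gives the rate $\varepsilon^{1/2}$.

(ii) Condition (2.7) is void if $n$ is constant. Hence both the model of [GHL26] and the viscous degenerate Cahn–Hilliard equation converge to (1.2) along every smooth flow.

(iii) Neither $g$ nor $\Lambda$ depends on $\theta$. Every smooth solution of (2.5) therefore satisfies (2.7) for all $\theta\le\theta_0$, with $\theta_0>0$ independent of $\varepsilon$.

(iv) By Lemma 3.1, $\Lambda\le C_0\sup(|\Delta_\Gamma\kappa|+|\Delta_\Gamma^2\kappa|)$. For $\theta=1$, condition (2.7) thus holds as long as the mean curvature varies slowly enough along the interface.

**Key ingredients.** The proof of Theorem 2.5 is a Gronwall argument for a relative energy, and it rests on three devices.

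First, we test (2.1) with nonlinear functions of $u$ and $z$ built from the cell problem. The stress profile is read off from $z$ instead of $u$, because only $z$ has an integrable time derivative. For non-constant $n$ this leaves a remainder of the same order as the relative dissipation. Absorbing it is the only use of (2.7).

Second, we have no uniform bound on $\mu$. We therefore test (2.2) with a flux $\hat\jmath$ that is supported in the layer of the weak solution and satisfies $\operatorname{div}\hat\jmath=B\cdot\nabla u$ exactly, for a smooth solenoidal field $B$. Then $\mu$ enters only through an inner variation of the energy. The flux is built from a skew-symmetric potential, much like the flux correctors of homogenisation theory.

Third, we need to control the set where $\varepsilon|\nabla u|$ is larger than for the optimal profile. This is done by a truncated version of the coercivity estimate of [GHL26]. It combines the Lions–Villani inequality [LV95] with Bernstein's method for a function of Modica type [Mod85].

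## 3 Preliminaries

### 3.1 The cell problem

**Lemma 3.1.** The symbol $g$ is continuous and $0\le g(\lambda)\le C_0\lambda$. Along every smooth flow, (2.6) has a solution with $V=\sigma g(-\Delta_\Gamma)\kappa$ such that $\bar w$, $\zeta$ and $\bar q/\varphi$ are smooth in $(x,t)$ with values in $C^1([-1,1])$. Moreover,

$$
|\partial_s^2\bar q|\le C\varphi^{-3},\qquad \Lambda\le C_0\sup\big(|\Delta_\Gamma\kappa|+|\Delta^2_\Gamma\kappa|\big).
$$

*Proof.* Let $\mathbb H:=L^2((-1,1),\mathsf m\,ds)$, and let $\mathsf e\in\mathbb H$ be the constant function $\frac12$. For $v\in\mathbb H$ put

$$
V[v]:=(\mathsf e,v)_{\mathbb H},\qquad \zeta[v](s):=\int_{-1}^s\big(V[v]-\mathsf mv\big),\qquad q[v]:=\tau\varphi\big(aV[v]+b\zeta[v]\big).
$$

Then $\zeta[v](\pm1)=0$. Define $\mathcal Sv$ by $(\mathcal Sv)'=b\,q[v]$ and $\int_{-1}^1\mathcal Sv=\int_{-1}^1a\,q[v]$. The map $\mathcal S:\mathbb H\to C^1([-1,1])$ is bounded, and

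$$
(\mathcal Sv,\tilde v)_{\mathbb H}=\int_{-1}^1\mathcal Sv\,\big(V[\tilde v]-\zeta[\tilde v]'\big)=\int_{-1}^1\frac{q[v]\,q[\tilde v]}{\tau\varphi}.
$$

So $\mathcal S$ is compact, symmetric and non-negative on $\mathbb H$. Decompose $\mathsf e=\sum_k\mathsf e_k$ orthogonally, with $\mathcal S\mathsf e_k=\eta_k\mathsf e_k$ and $0\le\eta_k\le\|\mathcal S\|$.

The substitution $v=(1-\zeta')/\mathsf m$ turns (2.4) into the minimisation of $(v,(\lambda^{-1}+\mathcal S)v)_{\mathbb H}$ subject to $(\mathsf e,v)_{\mathbb H}=1$. Therefore

$$
g(\lambda)=\big(\mathsf e,(\lambda^{-1}+\mathcal S)^{-1}\mathsf e\big)_{\mathbb H}=\sum_k\|\mathsf e_k\|_{\mathbb H}^2\,\frac{\lambda}{1+\eta_k\lambda}, \tag{3.1}
$$

which gives the first assertion.

Let $R_k:=(1-\eta_k\Delta_\Gamma)^{-1}$ and define

$$
\bar w:=\sigma\sum_k\mathsf e_k\,R_k\kappa,\qquad v:=-\Delta_\Gamma\bar w .
$$

The $R_k$ are contractions for the norms $\|(1-\Delta_\Gamma)^N\cdot\|_{L^2}$. After pull-back to a fixed manifold, $\partial_tR_k=\eta_kR_k(\partial_t\Delta_\Gamma)R_k$. Hence the functions $R_k\kappa$ are smooth uniformly in $k$, and by orthogonality $\bar w$ is smooth with values in $\mathbb H$.

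By construction, $\bar w=\frac\sigma2\kappa-\mathcal Sv$. Thus $\bar w$, and then $v$, is smooth with values in $C^1([-1,1])$. The same identity shows that $\bar w$, $\bar q:=q[v]$, $\zeta:=\zeta[v]$ and $V:=V[v]$ solve (2.6). By (3.1), $V=\sigma g(-\Delta_\Gamma)\kappa$.

Since $|\partial_s^2\zeta|\le C/\varphi$, the bound on $\partial_s^2\bar q$ follows. Finally, the $R_k$ are contractions on $L^\infty(\Gamma)$ by the maximum principle. From $v=-\frac\sigma2\Delta_\Gamma\kappa+\mathcal S\Delta_\Gamma v$ we obtain

$$
\Lambda\le C_0\sup|v|\le C_0\sup\big(|\Delta_\Gamma\kappa|+|\Delta_\Gamma^2\kappa|\big).\qquad\square
$$

*Proof of Theorem 2.4 (i), (ii).* For $b=0$, assertion (i) follows from (2.4) and the Cauchy–Schwarz inequality.

For (ii), substitute $\phi=\zeta+a/b$ and $d\varsigma=\mathsf m\,ds$, with $\varsigma\in(0,\ell)$. Since $1/\mathsf m$ is integrable, the triangle inequality gives $g(\lambda)^{-1/2}=I(\lambda)^{1/2}+O(\lambda^{-1/2})$, where

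$$
I(\lambda):=\min\int_0^\ell\big(\lambda^{-1}|\partial_\varsigma\phi|^2+k^2\phi^2\big)d\varsigma,\qquad k:=|b|\sqrt{\tau/\tilde m},
$$

and $\phi=a/b$ at both endpoints.

For constant $k$ on an interval $(0,\ell_0)$ with $\phi(0)$ prescribed, the minimum equals $\lambda^{-1/2}k\phi(0)^2\tanh(k\ell_0\sqrt\lambda)$ if $\phi(\ell_0)$ is free. If $\phi(\ell_0)=0$, the same formula holds with $\coth$. Our $k$ is continuous and positive. Applying the two formulas on short intervals at the endpoints gives matching lower and upper bounds, so that $\sqrt\lambda\,I(\lambda)\to\sum_{s=\pm1}k\,a^2/b^2$. This is the claimed limit. $\square$

### 3.2 Weighted inequalities and test fields

Let $u\in H^2_\nu$ with $|u|\le1$. Then $\nabla u\in L^4$ by the Gagliardo–Nirenberg inequality.

For tangential fields $Y,Y'\in H^1(\Omega;\mathbb R^d)$, the integral

$$
\int_\Omega\big(\operatorname{div}Y\operatorname{div}Y'-\nabla Y:(\nabla Y')^T\big)
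$$

equals the boundary integral of the second fundamental form of $\partial\Omega$ evaluated at $(Y,Y')$. This is the polarised form of [Gri85, Theorem 3.1.1.1]. By convexity,

$$
\int_\Omega\Delta u\,\operatorname{div}Y\ge\int_\Omega D^2u:\nabla Y \tag{3.2}
$$

whenever $Y\in H^1$ is a pointwise non-negative multiple of $\nabla u$ on $\partial\Omega$.

**Lemma 3.2.** Let $0\le f\le \mathrm{const}\cdot(1+|\nabla u|^2)$. Suppose that $f\nabla u\in W^{1,1}$ has zero normal trace and that $|\operatorname{div}(f\nabla u)|\le h\sqrt f\,|\nabla u|$ with $h\in L^2$. Then

$$
\int_\Omega\frac{f|\nabla u|^2}{\varphi^4}\le\int_\Omega h^2 .
$$

*Proof.* For $\eta>0$, the function $\omega_\eta(s)=s/(1+\eta-s^2)$ satisfies $\omega_\eta'\ge\omega_\eta^2$ and $\omega_\eta'\ge(1+\eta-s^2)^{-2}$. Hence

$$
\int_\Omega\omega_\eta'f|\nabla u|^2=-\int_\Omega\omega_\eta\operatorname{div}(f\nabla u)\le\|h\|_{L^2}\Big(\int_\Omega\omega_\eta'f|\nabla u|^2\Big)^{1/2}.
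$$

Divide and let $\eta\to0$. $\square$

With $f=|\nabla u|^2$ and (3.2), we recover the Lions–Villani inequality

$$
\|\nabla u/\varphi\|_{L^4}^2\le C_0\|\Delta u\|_{L^2}. \tag{3.3}
$$

In particular, $\varphi(u)$ and $\arcsin u$ belong to $W^{1,4}$. Their gradients are given by the chain rule on $\{|u|<1\}$ and vanish a.e. elsewhere.

**Lemma 3.3.** Fix a time at which $u\in H^2_\nu$, $\|U\|<\infty$ and (2.2) holds. Let $Y\in H^1(\Omega;\mathbb R^d)$ be tangential with $|Y|\le\mathrm{const}\cdot(|\nabla u|+\varphi)$. Then

$$
\int_\Omega\mu\operatorname{div}Y=\int_\Omega\frac{\varepsilon\,j\cdot Y}{m}+\int_\Omega q\,\big(a\operatorname{div}Y+b\,\nabla u\cdot Y\big). \tag{3.4}
$$

*Proof.* Since $\nabla u\in L^4$, (2.2) extends by density to tangential fields $\Xi\in H^1\cap L^4$. Take $\Xi=Y/(m+\eta)$, for which

$$
\operatorname{div}(m\Xi)=\frac m{m+\eta}\operatorname{div}Y+\frac{\eta\,m'}{(m+\eta)^2}\nabla u\cdot Y .
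$$

By (3.3), $Y/\varphi\in L^4$ and $|\nabla u||Y|/m\in L^2$. Both $Y$ and $\operatorname{div}Y$ vanish a.e. on $\{|u|=1\}$. Dominated convergence as $\eta\to0$ gives (3.4). $\square$

## 4 Analysis of the diffuse-interface system

### 4.1 Proof of Theorem 2.3

We use the regularisation of Elliott and Garcke [EG96] and, in addition, truncate the coupling. Constants in this subsection may depend on $\varepsilon$ and the data.

Extend $a,b,\tau$ continuously by constants outside $[-1,1]$, keeping $K'=a$, and extend $m$ by zero. Extend $W(s)=(1-s^2)/2$ to a function in $C_b^2(\mathbb R)$. For $\eta\in(0,1)$ and $N\in\mathbb N$ put

$$
m_\eta:=m+\eta,\qquad \theta_N:=\max\{\theta,1/N\},\qquad \mathbf b:=\frac{b(u)\nabla u}{1+|\nabla u|/N}.
$$

Consider the system

$$
\begin{gathered}
\partial_tu=-\operatorname{div}j,\qquad \partial_tz=-\frac q{\varepsilon\tau}+\mathbf b\cdot j,\qquad z=K(u)+\theta_N\varepsilon q,\\
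\varepsilon j=-m_\eta(u)(\nabla w+q\,\mathbf b),\qquad w=-\varepsilon\Delta u+W'(u)/\varepsilon-aq,
\end{gathered}\tag{4.1}
$$

with $u(0)=u^0$ and $z(0)=K(u^0)+\theta_N\varepsilon q^0$.

The following compactness argument will be used three times. Suppose that, along a sequence of approximations, $u$ is bounded in $L^\infty H^1\cap L^2H^2$, $z$ in $L^\infty L^2$, and $q,j$ in $L^2L^2$. Then $\partial_tu$ is bounded in $L^2(H^1)^*$ and $\partial_tz$ in $L^2L^1$. Along a subsequence,

- $u$ converges strongly in $L^2H^1$, by the Aubin–Lions lemma;
- $(u(t),z(t))$ converges weakly in $H^1\times L^2$ for every $t$;
- $(\Delta u,q,j)$ converges weakly in $L^2L^2$.

In particular, $\mathbf b$ and $\nabla m(u)$ converge strongly in $L^2L^2$. Each nonlinear term in the weak formulation is thus a product of a weakly and a strongly convergent factor, and it passes to the limit. The energy-dissipation inequality is preserved by lower semicontinuity.

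**Step 1: Galerkin approximation.** Take $u$ and $w$ in the span of the first $l$ Neumann eigenfunctions, project their equations and $u^0$ onto this space, and keep $z\in L^2(\Omega)$. This gives a locally Lipschitz ODE in a Banach space. Testing with $w$ and $q$ yields (2.3) as an identity, with $m_\eta$, $\theta_N$ and $W$ in place of the original data. So the solution is global.

Since $|\mathbf b|\le CN$, the gradient $\nabla w$ is bounded in $L^2L^2$ uniformly in $l$. The mean of $w$ is bounded as well. Hence $\Delta u$ is bounded in $L^2L^2$. Letting $l\to\infty$ gives a solution of (4.1) with $w\in L^2H^1$.

**Step 2: The limit $\eta\to0$.** Let $G_\eta''=1/m_\eta$ with $G_\eta(0)=G'_\eta(0)=0$. Then

$$
\varepsilon\frac d{dt}\int_\Omega G_\eta(u)=\int_\Omega\big(w\Delta u-q\,\mathbf b\cdot\nabla u\big)\le-\frac\varepsilon2\|\Delta u\|_{L^2}^2+C_N .
$$

On $[-1,1]$, $G_\eta$ is bounded uniformly in $\eta$, and $G_\eta(s)\ge(|s|-1)_+^2/(2\eta)$ on $\mathbb R$. We obtain a uniform $L^2H^2$-bound, and the limit satisfies $|u|\le1$. It solves (2.1)–(2.3) with $\theta_N$ and $\mathbf b$ in place of $\theta$ and $b\nabla u$.

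**Step 3: The limit $N\to\infty$.** Lemma 3.3 holds with the same proof when $b\nabla u$ is replaced by $\mathbf b$. Choosing $Y=\nabla u$ and using (3.3), we find

$$
\|\Delta u\|_{L^2}^2\le C(1+\|U\|)\big(\|\Delta u\|_{L^2}+\|\Delta u\|_{L^2}^{1/2}\big),
$$

with $C$ independent of $N$. Hence $\|\Delta u\|^2_{L^2}\le C(1+\|U\|^2)$, and the compactness argument applies once more. $\square$

### 4.2 Gradient estimates

From now on we write $y:=\varepsilon\nabla u$. For the optimal profile, $|y|=\varphi$.

**Proposition 4.1.** At every time as in Lemma 3.3,

$$
\int_{\{|y|^2>4d+3\}}|y|^4\le C_0\,\varepsilon^3\|U\|^2_{\{|y|^2>4d\}}, \tag{4.2}
$$

$$
\int_{\{|y|>2\varphi\}}\frac{|y|^3}\varphi\le C_0\int_\Omega\big(|y|^2-2\varphi^2\big)_++C_0\,\varepsilon^3\|U\|^2 . \tag{4.3}
$$

*Proof.* Let $X:=\varepsilon^2D^2u$ and $P:=|y|^2-2\varphi^2$, so that $\varepsilon\nabla P=2(X+2uI)y$. For $k\in\{0,4d\}$ put

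$$
\gamma:=\min\{(P-k)_+,1\},\qquad \gamma':=\mathbf 1_{\{k<P<k+1\}},\qquad \mathcal Q:=\int_\Omega\big(\gamma|X|^2+\gamma'|\varepsilon\nabla P|^2\big).
$$

We have $\gamma\le\min\{1,|y|^2\}$, and $|y|^2\le k+3$ wherever $\gamma'\ne0$. In particular, $\mathcal Q<\infty$ and $Y:=\gamma y\in H^1$.

**Step 1.** For $f:=\gamma^2(1+|y|^2)$,

$$
\begin{aligned}
|\varepsilon\operatorname{div}(fy)|&=\big|f\operatorname{tr}X+2\gamma^2y\cdot Xy+2\gamma\gamma'(1+|y|^2)\,\varepsilon\nabla P\cdot y\big|\\
&\le C_0\big(\sqrt\gamma\,|X|+\gamma'|\varepsilon\nabla P|\big)\sqrt f\,|y| .
\end{aligned}
$$

Lemma 3.2 gives

$$
\mathcal I:=\int_\Omega\frac{\gamma^2|y|^2(1+|y|^2)}{\varphi^4}\le C_0\mathcal Q. \tag{4.4}
$$

**Step 2.** Write $-\varepsilon\mu=(\operatorname{tr}X+2u)-u$. Using (3.2) on the first part and integrating by parts in the second, we get

$$
\begin{aligned}
-\varepsilon^2\int_\Omega\mu\operatorname{div}Y&\ge\int_\Omega\Big((X+2uI):\varepsilon\nabla Y+\gamma|y|^2\Big)\\
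&=\int_\Omega\Big(\gamma\big(|X|^2+2u\operatorname{tr}X+|y|^2\big)+\tfrac12\gamma'|\varepsilon\nabla P|^2\Big)\\
&\ge\tfrac12\mathcal Q+\int_\Omega\gamma\,(|y|^2-2d).
\end{aligned}
$$

By (3.4) and (4.4), the left-hand side is at most

$$
\int_\Omega\frac{\varepsilon^3|j||Y|}m+C_0\int_\Omega\varepsilon|q|\big(|\varepsilon\operatorname{div}Y|+\gamma|y|^2\big)\le C_0\,\varepsilon^{3/2}\|U\|_{\{P>k\}}\,\mathcal Q^{1/2}.
$$

Young's inequality and (4.4) now yield

$$
\mathcal I\le C_0\int_\Omega\gamma\,(2d-|y|^2)_++C_0\,\varepsilon^3\|U\|^2_{\{P>k\}}. \tag{4.5}
$$

**Step 3.** For $k=4d$, the integral on the right of (4.5) vanishes, and $\gamma=1$ on $\{|y|^2>4d+3\}$. This gives (4.2).

For $k=0$, that integral is at most $2d\int_\Omega P_+$. On $\{|y|>2\varphi\}$ we have $\gamma\ge\frac12\min\{|y|^2,1\}$. There the integrand of $\mathcal I$ is at least $\frac14\min\{|y|^6,|y|^4\}/\varphi^4\ge\frac14|y|^3/\varphi$. This gives (4.3). $\square$

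## 5 Proof of Theorem 2.5

### 5.1 The relative energy

Let $\rho$ be the signed distance to $\Gamma(t)$, positive in $\Omega^+$, and let $\mathrm{pr}$ be the nearest-point projection. Fix $\rho_0\in(0,1)$ such that both are smooth on $\{|\rho|\le2\rho_0\}\subset\Omega$, and put $\hat\rho:=\min\{|\rho|,\rho_0\}$. A function that is Lipschitz in $x$ and vanishes on $\Gamma$ is $O(\hat\rho)$.

Choose an even $\beta\in C_c^\infty((-\rho_0,\rho_0))$ with $\beta(0)=1$ and $0\le\beta(s)\le(1-s^2)_+$. Choose also a smooth odd non-decreasing $\vartheta$ with $\vartheta'(0)=1$ that is constant on $[\rho_0,\infty)$. Set

$$
\xi:=\beta(\rho)\nabla\rho,\qquad \bar\kappa:=-\operatorname{div}\xi,\qquad r:=y-\varphi(u)\xi,\qquad \psi(s):=\int_{-1}^s\varphi,\qquad \tilde u:=\frac{1+u}2 .
$$

We extend $\bar w$ to $\Omega$ as $\beta(\rho)\bar w(\mathrm{pr}\,x,t,s)$, and $\bar q$ in the same way. Then $\partial_s\bar w=-b\bar q$ and $|\varphi\,\partial_s\bar q|\le\Lambda$ everywhere, and $\nabla_x\bar w=\nabla_\Gamma\bar w$ on $\Gamma$. Put

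$$
\bar\mu:=\bar w+a\bar q,\qquad M(x,t):=\int_{-1}^1\bar\mu\,ds .
$$

By (2.6), $M=\sigma\bar\kappa$ on $\Gamma$.

Following [FLS20], define

$$
\mathcal R:=\mathcal E_\varepsilon-\int_\Omega\bar\kappa\,\psi(u)=\int_\Omega\Big(\frac{|r|^2+\varphi^2(1-|\xi|^2)}{2\varepsilon}+\frac{\theta\varepsilon}2q^2\Big),\qquad \mathcal B:=\int_\Omega(\chi-u)\,\vartheta(\rho).
$$

Further let $\mathcal H:=\mathcal R+\mathcal B$ and $\mathcal D:=\|U-\bar U\|^2$.

The quantity $\mathcal B$ is comparable to $\int_\Omega|u-\chi|\hat\rho$. Splitting $\Omega$ at $\hat\rho\sim\sqrt{\mathcal B}$ gives $\|u-\chi\|_{L^1}^2\le C\mathcal B$. Moreover, $\int_\Omega\bar\kappa\,\psi(\chi)=\sigma|\Gamma|$, and $\mathcal H$ is bounded by (2.3). Hence

$$
\mathcal H(0)\le C\operatorname{err}(0),\qquad \operatorname{err}(t)^2\le C\,\mathcal H(t). \tag{5.1}
$$

By (2.3), $\mathcal E_\varepsilon$ and $\int_0^T\|U\|^2$ are bounded. Together with $1-|\xi|^2\ge\hat\rho^2$, this gives

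$$
\int_\Omega\varphi^2\le C\varepsilon,\qquad \int_\Omega\varphi|\nabla u|\le C,\qquad \int_\Omega|j|\le C\|U\|,\qquad \int_\Omega\frac{|r|^2+\varphi^2\hat\rho^2}\varepsilon\le2\mathcal R. \tag{5.2}
$$

Integrating the identity $\varphi=\varepsilon\xi\cdot\nabla u-\xi\cdot r+\varphi(1-|\xi|^2)$ yields

$$
\int_\Omega\varphi\le C\varepsilon+C\sqrt{\varepsilon\mathcal R}\le C(\varepsilon+\mathcal R). \tag{5.3}
$$

If $f(x,s)$ is Lipschitz in $s$, uniformly in $x$, and $f(x,-1)=0$, then $|f(x,u)-\tilde uf(x,1)|\le C\varphi^2$. Therefore

$$
\int_\Omega f(x,u)=\int_\Omega\tilde u\,f(x,1)+O(\varepsilon). \tag{5.4}
$$

We call a function $Q(t)$ *negligible* if for every $\eta>0$ there is a constant $C_\eta$ such that

$$
|Q(t)|\le\eta\Big(\mathcal H(t)+\int_0^t\mathcal D\Big)+C_\eta\Big(\varepsilon+\mathcal H(0)+\int_0^t\mathcal H\Big)\qquad\text{for all }t\in[0,T].
$$

We write $Q\simeq Q'$ if $Q-Q'$ is negligible, and $[Q]:=Q(t)-Q(0)$. The symbol $\iint$ denotes integration over $(0,t)\times\Omega$.

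Finally, mollifying (2.1) in time gives the chain rule

$$
\Big[\int_\Omega\Phi(x,\cdot,u)\Big]=\iint\Big(\partial_t\Phi+j\cdot\nabla_x\partial_s\Phi+\partial_s^2\Phi\;j\cdot\nabla u\Big) \tag{5.5}
$$

for every $\Phi(x,t,s)$ of class $C^1$ for which the derivatives shown are continuous up to the boundary.

### 5.2 The comparison flux

Define the skew-symmetric matrix field

$$
\Psi(x,t,s):=\mathsf m(s)\big(\xi\otimes\nabla_x\bar w-\nabla_x\bar w\otimes\xi\big)
$$

and the vector fields

$$
\mathsf B_k:=\sum_i\partial_{x_i}\Psi_{ik},\qquad B(x,t):=\frac12\int_{-1}^1\mathsf B\,ds,\qquad Z(x,t,s):=\int_{-1}^s(B-\mathsf B).
$$

These fields are compactly supported in $\Omega$ and, by skew-symmetry, divergence-free in $x$. Since $Z$ vanishes at $s=\pm1$, we have $|Z|\le C\varphi^2$.

We have $\mathsf B\cdot\nabla\rho=\operatorname{div}_x(\Psi\nabla\rho)$ and $\Psi\nabla\rho=-\mathsf m\beta^2\nabla_x(\bar w\circ\mathrm{pr})$. Thus $\mathsf B\cdot\nu=-\mathsf m\Delta_\Gamma\bar w$ on $\Gamma$, and (2.6) gives

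$$
B\cdot\nu=V,\qquad Z\cdot\nu=\zeta\qquad\text{on }\Gamma. \tag{5.6}
$$

With $D_t:=\partial_t+B\cdot\nabla$, it follows that $D_t\rho=0$ on $\Gamma$. This is where the law (2.5) enters. Now set

$$
\hat\jmath:=\Psi(x,t,u)\nabla u+Z(x,t,u),\qquad \hat q:=\varepsilon\tau\,(aB+bZ)\cdot\nabla u,\qquad \hat U:=(\hat\jmath,\hat q).
$$

By (3.3), $\hat\jmath\in H^1$ for a.e. $t$, and it is admissible in Lemma 3.3. Skew-symmetry of $\Psi$ gives

$$
\operatorname{div}\hat\jmath=B\cdot\nabla u,\qquad \hat\jmath\cdot\nabla u=Z\cdot\nabla u. \tag{5.7}
$$

We write $\nabla B$ for the Jacobian, so that $(\nabla B)v=(v\cdot\nabla)B$.

**Lemma 5.1.** For a.e. $t$,

$$
\|\hat U-\bar U\|^2\le C(\mathcal R+\varepsilon^2), \tag{5.8}
$$

$$
\langle U,\hat U\rangle=\frac1\varepsilon\int_\Omega y\cdot(\nabla B)y, \tag{5.9}
$$

$$
\langle\bar U,\hat U\rangle=-\int_\Omega\tilde u\,B\cdot\nabla M+O(\varepsilon). \tag{5.10}
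$$

*Proof.* Since $\Psi\xi=-\mathsf m\nabla_x\bar w+O(\varphi\hat\rho)$,

$$
\varepsilon\hat\jmath=\Psi r+\varphi\Psi\xi+\varepsilon Z=\varepsilon\bar\jmath+O\big(\varphi|r|+\varphi^2\hat\rho+\varepsilon\varphi^2\big).
$$

By (5.6) and (2.6),

$$
\hat q=\tau(aB+bZ)\cdot(r+\varphi\xi)=\bar q+O(|r|+\varphi\hat\rho).
$$

Now (5.8) follows from (5.2).

By (3.4) and (5.7), $\langle U,\hat U\rangle=\int_\Omega\mu\,B\cdot\nabla u$. Moreover,

$$
\mu\nabla u=-\operatorname{div}\mathsf T,\qquad \mathsf T:=\frac1\varepsilon\Big(y\otimes y-\frac{|y|^2+\varphi^2}2I\Big)\in W^{1,4/3}. \tag{5.11}
$$

Since $\operatorname{div}B=0$, this gives (5.9).

Finally, $\nabla\big(\bar w(x,t,u)\big)=\nabla_x\bar w-b\bar q\,\nabla u$. Using (5.7) and integrating by parts twice,

$$
\begin{aligned}
\langle\bar U,\hat U\rangle&=\int_\Omega\Big(-\hat\jmath\cdot\nabla\big(\bar w(x,t,u)\big)+a\bar q\operatorname{div}\hat\jmath\Big)\\
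&=\int_\Omega\bar\mu\,B\cdot\nabla u=-\int_\Omega\int_{-1}^uB\cdot\nabla_x\bar\mu\,ds\,dx .
\end{aligned}
$$

Now (5.10) follows from (5.4). $\square$

### 5.3 Three approximate identities

The first identity says that $u$ is approximately transported by $B$.

**Lemma 5.2.** If $f(x,t)$ is smooth and vanishes on $\Gamma$, then

$$
\Big[\int_\Omega fu\Big]\simeq\iint u\,D_tf .
$$

The same holds with $\tilde u$ in place of $u$. Moreover, $\mathcal B$ is negligible.

*Proof.* By (2.1) and (5.7), the difference of the two sides is $\iint(j-\hat\jmath)\cdot\nabla f$. Both fluxes vanish a.e. on $\{|u|=1\}$. On $\{|u|<1\}$, with $\alpha:=\xi\cdot\nabla f$,

$$
\nabla f=\alpha\xi+O(\hat\rho)=\varepsilon\alpha\frac{\nabla u}\varphi+O\Big(\frac{|r|}\varphi+\hat\rho\Big).
$$

By (5.2), the last term contributes at most $C\int_0^t\|U-\hat U\|\sqrt{\mathcal R}$. This is negligible by (5.8). Further, $\int_\Omega|\hat\jmath\cdot\nabla u|/\varphi\le C$ by (5.7) and (5.2).

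It remains to show that $|\iint\alpha\,j\cdot\nabla u/\varphi|\le C$. Apply (5.5) to $\Phi=\alpha F_\eta(s)$, where $F_\eta'(s)=\arcsin\frac s{1+\eta}$ and $F_\eta(0)=0$. The functions $F_\eta$ and $F_\eta'$ are bounded uniformly in $\eta$, so $|\iint\alpha F''_\eta\,j\cdot\nabla u|\le C$. As $\eta\to0$, $F_\eta''$ increases to $1/\varphi$. Since $|j||\nabla u|/\varphi$ is integrable, the bound follows by dominated convergence.

The statement for $\tilde u$ follows from $\int_\Omega B\cdot\nabla f=0$.

For the last assertion take $f=\vartheta(\rho)$. As $f=0$ on $\Gamma$, we have $[\int_\Omega f\chi]=\iint\chi\,D_tf$. Hence $[\mathcal B]\simeq\iint(\chi-u)D_tf$. This is negligible because $D_tf=O(\hat\rho)$. $\square$

The second identity expresses equipartition of energy. The Cauchy–Schwarz inequality bounds its left-hand side only by $C\sqrt{\mathcal R}$, which is not enough for a Gronwall argument.

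**Lemma 5.3.** If $\alpha(\cdot,t)$ is bounded in $C^2(\overline\Omega)$, then for a.e. $t$

$$
\Big|\frac1\varepsilon\int_\Omega\alpha\,\varphi\,\xi\cdot r\Big|\le C\mathcal R+C\varepsilon\big(1+\|U\|^2\big).
$$

*Proof.* Let $F(s):=\int_{-1}^s\arcsin$. Then $F(\pm1)=0$, so $|F|\le C\varphi^2$. Taking $Y=F(u)\alpha\xi$ in (3.4) and using the energy bound, we get

$$
\Big|\int_\Omega\mu\operatorname{div}Y\Big|\le C\|U\| .
$$

We have $\operatorname{div}Y=F(u)\operatorname{div}(\alpha\xi)+\alpha\arcsin(u)\,\xi\cdot\nabla u$. After one integration by parts, the energy bound gives $\int_\Omega\mu F(u)\operatorname{div}(\alpha\xi)=O(1)$. By (5.11), the second part contributes

$$
\int_\Omega\mathsf T:\nabla\big(\alpha\arcsin(u)\,\xi\big)=\frac1{2\varepsilon^2}\int_\Omega\alpha\,(|y|^2-\varphi^2)\frac{\xi\cdot y}\varphi+O(1).
$$

Consequently,

$$
\Big|\frac1{2\varepsilon}\int_\Omega\alpha\,(|y|^2-\varphi^2)\frac{\xi\cdot y}\varphi\Big|\le C\varepsilon(1+\|U\|).
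$$

Inserting $y=\varphi\xi+r$ gives

$$
(|y|^2-\varphi^2)\frac{\xi\cdot y}\varphi=2\varphi\,\xi\cdot r+O\Big(|r|^2+\varphi^2(1-|\xi|^2)+\frac{|r|^3}\varphi\Big).
$$

It remains to estimate the cubic term. On $\{|y|\le2\varphi\}$ we have $|r|^3/\varphi\le3|r|^2$. On the complement, $|r|\le2|y|$. Since $|y|^2-2\varphi^2\le2|r|^2$, estimate (4.3) yields

$$
\frac1\varepsilon\int_\Omega\frac{|r|^3}\varphi\le C\mathcal R+C\varepsilon^2\|U\|^2.\qquad\square
$$

The third identity uses the equation for $z$. Let $\mathsf s:\mathbb R\to[-1,1]$ be the inverse of $K|_{[-1,1]}$, extended by the constants $\pm1$. Suppressing the arguments $(x,t)$, define

$$
e:=\bar q(\mathsf s(z))-\bar q(u),\qquad q_1:=\frac{\bar q\,\partial_s\bar q}a,\qquad \mathcal N:=\int_\Omega\big(e-\theta\varepsilon q_1(u)\big)\,b\,\nabla u\cdot j .
$$

By Lemma 3.1, $q_1$ is smooth in $(x,t)$ with values in $C([-1,1])$.

The definition of $\Lambda$ gives $|\bar q(s)-\bar q(s')|\le\Lambda|\arcsin s-\arcsin s'|$. Hence

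$$
|\bar q(s)-\bar q(s')|\le C_0\Lambda\min\Big\{\frac{|s-s'|}{\varphi(s)},\,|s-s'|^{1/2}\Big\}. \tag{5.12}
$$

Since $|\mathsf s(z)-u|\le C_0\theta\varepsilon|q|$, it follows that

$$
\varphi|e|\le C_0\Lambda\,\theta\varepsilon|q|,\qquad e^2\le C_0\Lambda^2\theta\varepsilon|q|. \tag{5.13}
$$

**Lemma 5.4.** We have

$$
\Big[\int_\Omega M\tilde u\Big]\simeq\iint\tilde u\,D_tM-\int_0^t\langle U-\hat U,\bar U\rangle+\int_0^t\mathcal N .
$$

*Proof.* Define $\Phi(x,t,s)$ and $G(x,t,z)$ by

$$
\partial_s\Phi=\bar w-\theta\varepsilon\int_{-1}^sb\,q_1,\qquad \Phi|_{s=-1}=0,\qquad G:=\int_{-1}^{\mathsf s(z)}a\,\bar q\,ds .
$$

Then $\partial_s^2\Phi=-b(\bar q+\theta\varepsilon q_1)$. Because $\bar q(\pm1)=0$, the function $G$ is of class $C^1$ with $\partial_zG=\bar q(\mathsf s(z))$. From (5.5), the equation for $z$ and (5.2),

$$
\Big[\int_\Omega\big(\Phi(u)+G(z)\big)\Big]=\iint(\partial_t\Phi+\partial_tG)-\int_0^t\langle U,\bar U\rangle+\int_0^t\mathcal N-\iint\frac{e\,q}{\varepsilon\tau}+O(\varepsilon). \tag{5.14}
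$$

We have $\Phi(u)+G(z)=\int_{-1}^u\bar\mu\,ds+O(\varepsilon+\theta\varepsilon|q|)$, and $\int_\Omega\theta\varepsilon|q|\le C\sqrt{\varepsilon\mathcal R}$. By (5.4), the left-hand side of (5.14) is therefore $\simeq[\int_\Omega M\tilde u]$. In the same way,

$$
\iint(\partial_t\Phi+\partial_tG)\simeq\iint\tilde u\,\partial_tM .
$$

Next we show that the last integral in (5.14) is negligible. On $\{|q|\le2|\bar q|\}$ we have $|q|\le C\varphi$, so $|eq|/\varepsilon\le C\varphi$ by (5.13). This part is controlled by (5.3). On the complement, $|q|\le2|q-\bar q|$. There (5.13) and Young's inequality give

$$
\frac{|eq|}\varepsilon\le C\frac{|q-\bar q|^{3/2}}{\varepsilon^{1/2}}\le\eta\frac{|q-\bar q|^2}\varepsilon+C_\eta\varepsilon .
$$

To conclude, write $\langle U,\bar U\rangle=\langle U-\hat U,\bar U\rangle+\langle\hat U,\bar U\rangle$ and use (5.10). $\square$

### 5.4 The coupling remainder

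The term $\mathcal N$ vanishes if $n$ is constant or $\theta=0$. In general it obeys the following bound.

**Lemma 5.5.** For a.e. $t$,

$$
|\mathcal N|\le C_0\sqrt\theta\,\|n'\|_\infty\Lambda\,\mathcal D+C\sqrt{\mathcal D(\mathcal R+\varepsilon)}+C(\mathcal R+\varepsilon).
$$

*Proof.* **Step 1: A pointwise bound.** We claim that

$$
\varphi\,|e-\theta\varepsilon q_1|\le C_0\Lambda\,\theta\varepsilon|q-\bar q|+C\varepsilon^2. \tag{5.15}
$$

Let $s_*:=\mathsf s\big(K(u)+\theta\varepsilon\bar q(u)\big)$. There is a constant $C_1$ such that $|s_*-u|\le C_1\varepsilon\varphi(u)$.

If $\varphi(u)<4C_1\varepsilon$, then $|\bar q(u)|\le C\varepsilon$, and (5.15) follows from (5.13).

Otherwise $|s_*-u|\le\varphi(u)^2/4$. Then $s_*\in(-1,1)$, and $\varphi\ge\varphi(u)/2$ between $u$ and $s_*$. Taylor's formula for $\bar q\circ\mathsf s$ and the bound $|\partial_s^2\bar q|\le C\varphi^{-3}$ give

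$$
|\bar q(s_*)-\bar q(u)-\theta\varepsilon q_1|\le C\varepsilon^2/\varphi(u).
$$

By (5.12),

$$
|\bar q(\mathsf s(z))-\bar q(s_*)|\le C_0\Lambda\theta\varepsilon|q-\bar q|/\varphi(u).
$$

Adding the two estimates proves (5.15).

**Step 2: Bounded gradients.** Let $S:=\{|y|^2>4d+3\}$. Since $\xi\cdot\nabla_x\bar w=O(\hat\rho)$, outside $S$ we have

$$
|y\cdot j|\le C_0|j-\bar\jmath|+|y\cdot\bar\jmath|\le C_0|j-\bar\jmath|+C\frac{\varphi^2}\varepsilon\big(|r|+\varphi\hat\rho\big).
$$

By (5.15) and the Cauchy–Schwarz inequality,

$$
\int_{\Omega\setminus S}|e-\theta\varepsilon q_1|\,|\nabla u\cdot j|\le\big(C_0\Lambda\theta\sqrt{\mathcal D}+C\sqrt\varepsilon\big)\big(C_0\sqrt{\mathcal D}+C\sqrt{\mathcal R}\big).
$$

**Step 3: Large gradients.** On $S':=\{|y|^2>4d\}$ we have $1\le|y|/2\le|r|$. Hence $\int_{S'}(1+|y|^2)\le C\varepsilon\mathcal R$. The integrand of $\|\bar U\|^2$ is at most $C/\varepsilon$, so

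$$
\|U\|_{S'}^2\le2\mathcal D+C\mathcal R .
$$

By (5.13) and (4.2),

$$
\int_Se^2|y|^2\le C_0\Lambda^2\theta\Big(\int_S\varepsilon^2q^2\Big)^{1/2}\Big(\int_S|y|^4\Big)^{1/2}\le C_0\Lambda^2\theta\,\varepsilon^3\|U\|_{S'}^2 .
$$

Therefore

$$
\int_S|e||\nabla u||j|\le C_0\|U\|_{S'}\Big(\varepsilon^{-3}\int_Se^2|y|^2\Big)^{1/2}\le C_0\Lambda\sqrt\theta\,\|U\|_{S'}^2 .
$$

Finally,

$$
\int_S\theta\varepsilon|q_1||\nabla u||j|\le C\int_S|y||j|\le C\|U\|_{S'}\sqrt{\mathcal R}.
$$

The lemma follows, since $\theta\le\sqrt\theta$ and $|b|\le C_0\|n'\|_\infty$. $\square$

### 5.5 The Gronwall argument

**Step 1: Relative energy inequality.** The function $\sigma\bar\kappa-M$ is smooth and vanishes on $\Gamma$. Apply Lemma 5.2 to it, add Lemma 5.4, and replace $\sigma\tilde u$ by $\psi(u)$ using (5.4). This gives

$$
\Big[\int_\Omega\bar\kappa\,\psi(u)\Big]\simeq\iint\psi(u)\,D_t\bar\kappa-\int_0^t\langle U-\hat U,\bar U\rangle+\int_0^t\mathcal N .
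$$

We subtract this from (2.3) and use the identity

$$
\|U\|^2-\langle U-\hat U,\bar U\rangle=\langle U-\hat U,U-\bar U\rangle+\langle U,\hat U\rangle .
$$

By (5.8), $\int_0^t\langle U-\hat U,U-\bar U\rangle\simeq\int_0^t\mathcal D$. Together with (5.9), we arrive at

$$
\mathcal R(t)+\int_0^t\mathcal D\le\int_0^t\big(|\mathcal N|+|\mathcal G|\big)+\text{negligible terms}, \tag{5.16}
$$

where

$$
\mathcal G:=\int_\Omega\Big(\frac1\varepsilon\,y\cdot(\nabla B)y+\psi(u)\,D_t\bar\kappa\Big).
$$

**Step 2: The geometric term.** Since $\operatorname{div}B=0$, we have $D_t\bar\kappa=-\operatorname{div}\big(D_t\xi-(\nabla B)\xi\big)$. Integrating by parts and inserting $y=r+\varphi\xi$ gives

$$
\mathcal G=\frac1\varepsilon\int_\Omega\Big(r\cdot(\nabla B)r+\varphi\,r\cdot\big(D_t\xi+(\nabla B)^T\xi\big)+\varphi^2\,\xi\cdot D_t\xi\Big).
$$

Both $\beta'(\rho)$ and $D_t\rho$ vanish on $\Gamma$, so $\xi\cdot D_t\xi=\beta\beta'D_t\rho=O(\hat\rho^2)$.

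On $\Gamma$, the vector $D_t\xi+(\nabla B)^T\xi$ equals $\nabla D_t\rho$, which is normal. It can therefore be written as $\alpha\xi+O(\hat\rho)$, with $\alpha:=\xi\cdot\big(D_t\xi+(\nabla B)^T\xi\big)$. By (5.2) and Lemma 5.3,

$$
|\mathcal G|\le C\mathcal R+C\varepsilon\big(1+\|U\|^2\big).
$$

Thus $\int_0^t|\mathcal G|$ is negligible.

**Step 3: Conclusion.** Choose $c_*:=1/(2C_0)$, with $C_0$ from Lemma 5.5. Under (2.7), $\int_0^t|\mathcal N|$ is at most $\frac12\int_0^t\mathcal D$ plus negligible terms. Add $\mathcal B(t)$, which is negligible by Lemma 5.2, to (5.16), and take $\eta=\frac14$ for the sum of all negligible terms. We obtain

$$
\mathcal H(t)+\int_0^t\mathcal D\le C\Big(\varepsilon+\mathcal H(0)+\int_0^t\mathcal H\Big)\qquad\text{for all }t\in[0,T].
$$

Gronwall's lemma and (5.1) give (2.8). This completes the proof of Theorem 2.5. $\square$

*Proof of Theorem 2.4 (iii).* Existence follows from Lemma 3.1 and Proposition A.1, applied to $\sigma g$. For uniqueness, take $\theta=0$ and the data of Remark 2.6 (i), and let $u_\varepsilon$ be solutions given by Theorem 2.3. By Theorem 2.5, any two smooth flows with the same initial surface are limits of this one family, so they coincide. $\square$

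## Conclusion

The intermediate surface diffusion flow is the sharp-interface limit of the VPS model with constant coupling, and of the viscous degenerate Cahn–Hilliard equation, for as long as it is smooth. The same holds for the third-order flows and non-constant coupling under condition (2.7). The proof uses only the weak formulation and the energy-dissipation inequality, so it does not require uniqueness for the phase-field system.

We do not know whether (2.7) is necessary. We also do not treat the original coefficients of [ZZE06], for which $n$ vanishes in the pure phases, or the evolution past singularities.

## A Appendix: Short-time existence for the limit flows

**Proposition A.1.** Let $g:[0,\infty)\to[0,\infty)$ be continuous with $g(\lambda)\le C(1+\lambda)$. For every smooth closed embedded hypersurface $\Gamma_0$, the law $V=g(-\Delta_\Gamma)\kappa$ has a smooth solution starting from $\Gamma_0$ on some interval $[0,T]$.

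*Proof.* **Step 1: Approximation.** Cut off $g$ for $\lambda\ge k$, add $2/k$, and apply the Weierstrass theorem in the variable $(1+\lambda)^{-1}$ with accuracy $1/k$. This gives finite sums

$$
g_k(\lambda)=c_{k,0}+\sum_{i\ge1}c_{k,i}(1+\lambda)^{-i},\qquad c_{k,0}>0,
$$

such that $0\le g_k\le C(1+\lambda)$ and $g_k\to g$ locally uniformly.

Write $\Gamma(t)$ as a normal graph over $\Gamma_0$ with a $C^1$-small height $h$. Then

$$
\partial_th=J(x,h,\nabla h)\,V,\qquad \kappa=\mathsf A(x,h,\nabla h):\nabla^2h+\mathsf F(x,h,\nabla h),
$$

with smooth coefficients, $J>0$ and $\mathsf A$ positive definite. The law $V=g_k(-\Delta_\Gamma)\kappa$ is a forced mean curvature flow,

$$
\partial_th=c_{k,0}J\mathsf A:\nabla^2h+F_k(h).
$$

For large $l$, elliptic regularity shows that $F_k:H^l\to H^{l-1}$ is locally Lipschitz. The principal part depends locally Lipschitz continuously on $h\in H^l$, and it has maximal $L^2$-regularity on $H^{l-1}$ with domain $H^{l+1}$. Under these conditions, [PS16, Section 5.1] provides a local solution. By parabolic regularity it is smooth, and it continues as long as $h$ stays $C^1$-small and bounded in $H^l$.

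**Step 2: Estimates uniform in $k$.** Let $2N\ge d+8$. Suppose that $h$ is $C^1$-small and $\|h\|_{H^{2N}}\le R$ on $[0,T]$, with $T\le1$. Constants may depend on $N$ and $R$. Let $\mathrm{II}$ be the second fundamental form of $\Gamma$.

By elliptic regularity and Moser's product estimates, $\|\phi\|^2_{H^{2N}}$ is equivalent to $\int_\Gamma(\phi^2+|\Delta_\Gamma^N\phi|^2)$, and

$$
\|h\|_{H^{2N+2}}+\|\mathrm{II}\|_{H^{2N}}\le C\big(1+\|\kappa\|_{H^{2N}}\big).
$$

Also $\|\mathrm{II}\|_\infty\le C$ and $\|V\|_\infty\le C\|V\|_{H^{2N-4}}\le C\|\kappa\|_{H^{2N-2}}\le C$.

In the normal parametrisation, the metric has time derivative $-2V\,\mathrm{II}$, and $\partial_t\kappa=\Delta_\Gamma V+|\mathrm{II}|^2V$. Hence $\partial_t\Delta_\Gamma^N\kappa-\Delta_\Gamma^{N+1}V$ is a sum of contractions of

$$
\nabla^{i_1}V\otimes\nabla^{i_2}\mathrm{II}\otimes\nabla^{i_3}\mathrm{II},\qquad i_1+i_2+i_3=2N.
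$$

By the product estimates, its $L^2$-norm is at most $C(\|V\|_{H^{2N}}+\|\mathrm{II}\|_{H^{2N}})$.

Let $\lambda_i$ be the eigenvalues of $-\Delta_\Gamma$, and let $\kappa_i$ be the coefficients of $\kappa$ in an orthonormal eigenbasis. Put

$$
E_N:=\int_\Gamma\big(\kappa^2+|\Delta_\Gamma^N\kappa|^2\big),\qquad \Theta_N:=\sum_i(1+\lambda_i^{2N})\,\lambda_i\,g_k(\lambda_i)\,\kappa_i^2 .
$$

Then

$$
\tfrac12\dot E_N+\Theta_N\le C\sqrt{E_N}\,\|V\|_{H^{2N}}+C(1+E_N).
$$

Since $g_k^2\le C(1+\lambda g_k)$, we have $\|V\|^2_{H^{2N}}\le C(\Theta_N+E_N)$. Therefore

$$
\dot E_N+C^{-1}\|V\|_{H^{2N}}^2\le C(1+E_N).
$$

It follows that $\|h(t)\|_{H^{2N+2}}\le C$. Integrating $\partial_th=JV$ then gives $\|h(t)\|_{H^{2N}}\le C\sqrt t$.

For one fixed $N$ and small $R$, a continuity argument now yields an existence time $T>0$ independent of $k$. By induction on $N$, all Sobolev norms of $h$ and $\partial_th$ are bounded on $[0,T]$, uniformly in $k$.

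**Step 3: The limit $k\to\infty$.** A subsequence of the heights converges in $C([0,T];H^l)$ for every $l$. After pull-back to $\Gamma_0$, the resolvents $(1-\Delta_\Gamma)^{-1}$ converge in operator norm on $L^2$. By the Weierstrass theorem, so does $f(-\Delta_\Gamma)$ for every continuous $f$ vanishing at infinity.

The functions $g_k/(1+\lambda)^2$ converge uniformly to $g/(1+\lambda)^2$. Applying the corresponding operators to $(1-\Delta_\Gamma)^2\kappa$, we see that the velocities converge to $g(-\Delta_\Gamma)\kappa$. The same argument shows that this function is continuous in time with values in $L^2$, and hence, by interpolation, in every $H^l$. So the limit is a smooth solution. $\square$
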